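\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GM}{\mathsf{GM}}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}

\title{Szeg\H{o} Limit Theorems from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyons extended the first Szeg\H{o} limit theorem to Toeplitz determinants of a
general positive measure, bordered by arbitrary square-integrable functions.
We give a shorter and more elementary proof. It needs only the upper bound in
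Szeg\H{o}'s formula, which we prove directly, and it uses neither the F.\ and
M.\ Riesz theorem nor the factorization theory of Hardy spaces. The versions
for complex measures and for higher dimensions take a few more lines each.
\end{abstract}

\section{Introduction}

Give the circle $\T:=\R/\Z$ its Lebesgue probability measure $\lambda$, and put
$e_k(t):=e^{2\pi ikt}$. A finite measure $\mu$ on $\T$ has Fourier coefficients
$\widehat\mu(k):=\int\ol{e_k}\,d\mu$ and Toeplitz determinants
\[
D_n(\mu):=\det\bigl[\widehat\mu(k-j)\bigr]_{0\le j,k\le n}.
\]
The \textbf{geometric mean} of a function $0\le f\in L^1(\lambda)$ is
\[
\GM(f):=\exp\int\log f\,d\lambda\in[0,\infty).
\]
These quantities are linked by a classical theorem of Szeg\H{o}, Verblunsky,
Kolmogorov and Kre\u{\i}n; see Grenander and Szeg\H{o} (1984) or Simon (2005).

\begin{theorem}[Szeg\H{o} Limit Theorem]\label{t.first}
If a finite positive measure $\mu$ on $\T$ has infinite support and absolutely
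continuous part $f\lambda$, then $D_{n+1}(\mu)/D_n(\mu)\to\GM(f)$.
\end{theorem}

Bump and Diaconis (2002) and Tracy and Widom (2002) found the corresponding
limits for other Toeplitz minors, under regularity assumptions on $\mu$. Lyons
(2003) removed those assumptions for positive $\mu$ and allowed finitely many
extra rows and columns built from arbitrary elements of $L^2(\mu)$. His main
result is Theorem~\ref{t.pos} below. He also treated complex measures and, in
the setting of Helson and Lowdenslager (1958), tori of higher dimension. Later
work on such minors, such as B\"ottcher and Widom (2006) and Petrov (2026),
obtains exact formulas for H\"older continuous symbols without zeros. We know
of no later proof of Lyons's theorem in its full generality.

Row operations reduce the theorem to finding the orthogonal complement of
$\{e_k:k<0\}$ in $L^2(\mu)$. Lyons analyzes a general element of this
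complement by means of three results of function theory. The F.\ and M.\ Riesz
theorem removes the singular part of $\mu$, the factorization theorem permits
division by an outer function, and the integrability of $\log|h|$ for non-zero
$h\in H^1$ settles the case $\GM(f)=0$. The other standard route to the
complement is prediction theory, which starts from the Wold decomposition and
must then identify its innovation vector, using Jensen's inequality in $H^2$ or
Beurling's theorem.

Our proof uses none of these results, nor does it assume Theorem~\ref{t.first}.
We write down an explicit orthonormal sequence in the complement. One
inequality, Lemma~\ref{l.ineq}, shows that its first vector is the innovation,
and a one-line induction then shows that the sequence is complete. The singular
part and the case $\GM(f)=0$ need no separate arguments. From function theory
we take only the basic properties \eqref{e.outer} of the outer function that
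appears in the statement of the theorem.

The individual devices are classical; the simplification lies in seeing that
they suffice. Lemma~\ref{l.ineq} is half of Szeg\H{o}'s formula. Its proof
combines the exponential test functions of Helson and Lowdenslager (1958) (see
also Hoffman (1962), Chapter~4) with the variational treatment of the singular
part that goes back to Verblunsky (1936) (see Simon (2005), Section~2.3). The
orthonormal sequence is the one in the prediction theory of Kolmogorov (1941),
and the row reduction is the one Lyons uses.

Section~\ref{s.notn} fixes notation, and Section~\ref{s.pos} proves the main
theorem. Section~\ref{s.cplx} treats complex measures; there a standard
estimate for Galerkin approximations replaces the appendix of Lyons (2003).
Section~\ref{s.high} treats higher dimensions. Together these cover Theorems
3.1, 4.2, 5.2 and 5.5 of that paper. We do not discuss its two supplementary
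propositions.

\section{Notation and Outer Functions}\label{s.notn}

We write $(g,h)_\mu:=\int g\ol h\,d\mu$, also for complex $\mu$, and
$\widehat h(k):=(h,e_k)_\lambda$. The orthogonal projection onto a closed
subspace $V$ is $P_V$. The Hardy space $H^2$ is the closed span of
$\{e_k:k\ge0\}$ in $L^2(\lambda)$.

Let $0\le f\in L^1(\lambda)$. If $\GM(f)=0$, put $\varphi_f:=0$. If
$\GM(f)>0$, let $\varphi_f$ be the radial boundary function of
\[
z\mapsto\exp\frac12\int\frac{e_1+z}{e_1-z}\,\log f\,d\lambda\qquad(|z|<1).
\]
In this second case, $\varphi_f$ exists a.e.\ and
\begin{equation}\label{e.outer}
\varphi_f\in H^2,\qquad |\varphi_f|^2=f\ \ \lambda\text{-a.e.},\qquad
\widehat{\varphi_f}(0)=\sqrt{\GM(f)}
\end{equation}
(Rudin (1987), Theorems 17.11 and 17.16). The first and third properties also
hold when $\GM(f)=0$. The \textbf{outer} functions in $H^2$ are the non-zero
$\varphi_f$, multiplied by constants of modulus $1$.

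We shall reduce determinants as follows. Let $I$ and $J$ be disjoint finite
sets, and let $x_j,y_j$ ($j\in I\cup J$) be vectors in a Hilbert space. For
each $j\in J$, suppose that $x_j'$ differs from $x_j$ by a linear combination
of $\{x_i:i\in I\}$ and is orthogonal to $\{y_i:i\in I\}$. Then
\begin{equation}\label{e.rows}
\det\bigl[(x_j,y_k)\bigr]_{j,k\in I\cup J}
=\det\bigl[(x_j,y_k)\bigr]_{j,k\in I}\cdot
\det\bigl[(x_j',y_k)\bigr]_{j,k\in J},
\end{equation}
because replacing each $x_j$ by $x_j'$ is a row operation and leaves a block
triangular matrix.

\section{Positive Measures}\label{s.pos}

Given functions $f_0,\dots,f_r$ and $g_0,\dots,g_r$, put $p_j:=f_j$ and
$q_j:=g_j$ for $0\le j\le r$, and put $p_j:=q_j:=e_j$ for $j<0$. Define
\[
B_n(\mu):=\det\bigl[(p_j,q_k)_\mu\bigr]_{-n\le j,k\le r}.
\]
Since $(e_j,e_k)_\mu=\widehat\mu(k-j)$, the block with negative indices has
determinant $D_{n-1}(\mu)$.

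\begin{theorem}[Lyons]\label{t.pos}
Suppose that a finite positive measure $\mu$ on $\T$ has infinite support and
absolutely continuous part $f\lambda$. For $f_j,g_j\in L^2(\mu)$
$(0\le j\le r)$, set $F_j:=P_{H^2}(f_j\ol{\varphi_f})$ and
$G_j:=P_{H^2}(g_j\ol{\varphi_f})$. Then
\begin{equation}\label{e.main}
\lim_{n\to\infty}\frac{B_n(\mu)}{D_{n-1}(\mu)}
=\det\bigl[(F_j,G_k)_\lambda\bigr]_{0\le j,k\le r}.
\end{equation}
\end{theorem}

\begin{remark}
Both sides make sense. A non-zero trigonometric polynomial has finitely many
zeros, so the $e_k$ are linearly independent in $L^2(\mu)$ and
$D_{n-1}(\mu)>0$. Also $|\varphi_f|^2\lambda\le\mu$, so
$h\mapsto h\ol{\varphi_f}$ is a well-defined contraction from $L^2(\mu)$ to
$L^2(\lambda)$. The choice $r=0$, $f_0=g_0=\one$ gives Theorem~\ref{t.first}.
\end{remark}

For the next two statements, $\mu$ may be any finite positive measure, with
absolutely continuous part $f\lambda$. Fix a Borel set $E$ with $\lambda(E)=1$
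that is null for the singular part of $\mu$, so that $\one_E\mu=f\lambda$. Let
$M$ be the closed span of $\{e_k:k<0\}$ in $L^2(\mu)$, and put
$P:=P_{M^\perp}$. Thus $\|Ph\|_\mu$ is the distance from $h$ to $M$.

\begin{lemma}\label{l.ineq}
We have $\|P\one\|_\mu^2\le\GM(f)$.
\end{lemma}

\begin{proof}
We claim that every bounded real Borel function $v$ satisfies
\begin{equation}\label{e.var}
\|P\one\|_\mu^2\,\exp\int v\,d\lambda\le\int e^v\,d\mu .
\end{equation}
If $v$ is a trigonometric polynomial, put $a:=\sum_{k<0}\widehat v(k)e_k$. The
exponential series converges uniformly and $a^m\in M$ for $m\ge1$, so
$e^a\in\one+M$. Hence $\|P\one\|_\mu\le\|e^a\|_\mu$, and this is \eqref{e.var}
because $|e^a|^2=e^{v-\widehat v(0)}$. By the theorems of Lusin and
Weierstrass, a general $v$ is the $(\lambda+\mu)$-a.e.\ limit of a uniformly
bounded sequence of real trigonometric polynomials. The claim follows by
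bounded convergence.

For $\eta>0$, define $v$ by $e^v:=\eta+\one_E/(f+\eta)$. Then $v$ is bounded,
$\int e^v\,d\mu\le\eta\mu(\T)+1$, and $\exp\int v\,d\lambda\ge1/\GM(f+\eta)$.
So \eqref{e.var} gives
\[
\|P\one\|_\mu^2\le\bigl(1+\eta\mu(\T)\bigr)\,\GM(f+\eta).
\]
As $\eta\downarrow0$, the right side tends to $\GM(f)$ by monotone
convergence.
\end{proof}

\begin{proposition}\label{p.proj}
For all $g,h\in L^2(\mu)$,
\[
(Pg,Ph)_\mu=\bigl(P_{H^2}(g\ol{\varphi_f}),\,P_{H^2}(h\ol{\varphi_f})\bigr)_\lambda .
\]
\end{proposition}

\begin{proof}
Write $\varphi:=\varphi_f$ and $c:=\sqrt{\GM(f)}$. Put $u:=\one_E/\ol\varphi$
if $c>0$, and $u:=0$ if $c=0$. When $c>0$ we have $|u|^2\mu=\lambda$, so the
vectors $e_ku$ are orthonormal in $L^2(\mu)$. In both cases
$\ol u\,\mu=\ol\varphi\,\lambda$, so
\begin{equation}\label{e.coef}
(h,e_ku)_\mu=(h\ol\varphi,e_k)_\lambda\qquad(h\in L^2(\mu),\ k\in\Z).
\end{equation}
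For $h=e_j$, the right side is the conjugate of $\widehat\varphi(j-k)$. Hence
$e_ku\perp M$ for $k\ge0$, and $(P\one,u)_\mu=(\one,u)_\mu=c$. By
Lemma~\ref{l.ineq},
\[
\|P\one-cu\|_\mu^2=\|P\one\|_\mu^2-c^2\le0 .
\]
Therefore $\one\in cu+M$.

Multiplying by $e_k$ shows that $e_k-c\,e_ku$ lies in the closed span of
$\{e_j:j<k\}$. By induction on $k\ge0$, the closed span of $M$ and
$\{e_ju:j\ge0\}$ contains every $e_k$, so it is all of $L^2(\mu)$. Thus the
vectors $e_ku$ ($k\ge0$), which are orthonormal or all zero, have closed span
$M^\perp$. Parseval's identity gives
\[
(Pg,Ph)_\mu=\sum_{k\ge0}(g,e_ku)_\mu\,\ol{(h,e_ku)_\mu},
\]
and by \eqref{e.coef} this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pos}]
Let $P_n$ be the orthogonal projection of $L^2(\mu)$ onto
$\{e_{-1},\dots,e_{-n}\}^\perp$. By \eqref{e.rows},
\[
B_n(\mu)/D_{n-1}(\mu)=\det\bigl[(P_nf_j,g_k)_\mu\bigr]_{0\le j,k\le r}.
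\]
Since $P_n\to P$ strongly, the $(j,k)$ entry tends to $(Pf_j,Pg_k)_\mu$, which
equals $(F_j,G_k)_\lambda$ by Proposition~\ref{p.proj}.
\end{proof}

\begin{remark}
Two of the theorems that we avoided now follow. Let $\nu\ne0$ be a complex
measure with $\widehat\nu(k)=0$ for $k<0$, and write $\nu=g\mu$ with
$\mu:=|\nu|$ and $|g|=1$. Then $g$ lies in $M^\perp$, the closed span of the
$e_ku$ with $k\ge0$. So $g$ vanishes $\mu$-a.e.\ off $E$, which means that
$\nu\ll\lambda$. Also $u\ne0$, which means that $\log|d\nu/d\lambda|$ is
integrable.
\end{remark}

\section{Complex Measures}\label{s.cplx}

For non-zero finite-dimensional subspaces $V,W$ of a Hilbert space, let
\[
\epsilon(V,W):=\inf\bigl\{\|P_Wv\|:v\in V,\ \|v\|=1\bigr\}.
\]
The following lemma is the usual convergence argument for Galerkin
approximations; see Babu\v{s}ka (1971).

\begin{lemma}\label{l.gal}
Let $K$ be a closed subspace of a Hilbert space, and let $V_n,W_n\subseteq K$
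be subspaces with $\dim V_n=\dim W_n<\infty$. Suppose that the $V_n$ increase,
that their union is dense in $K$, and that $\liminf_n\epsilon(V_n,W_n)>0$. Then
for all large $n$, we have $V_n\cap W_n^\perp=0$, and for every vector $x$
there is a unique $Q_nx\in x+V_n$ orthogonal to $W_n$. Moreover,
$Q_nx\to P_{K^\perp}x$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\epsilon(V_n,W_n)\ge\eta$ for all large $n$. For such
$n$, the map $P_{W_n}:V_n\to W_n$ is injective, hence bijective, which proves
the first two claims. The vectors $z_n:=P_{V_n^\perp}x$ tend to
$z:=P_{K^\perp}x$. Since $Q_nx-z_n\in V_n$, and both $Q_nx$ and $z$ are
orthogonal to $W_n$,
\[
\eta\|Q_nx-z_n\|\le\|P_{W_n}(Q_nx-z_n)\|=\|P_{W_n}(z-z_n)\|\le\|z-z_n\|\to0.
\qedhere
\]
\end{proof}

For a set $A$ of frequencies, let $[A]$ be the linear span of
$\{e_k:k\in A\}$.

\begin{theorem}[Lyons]\label{t.cplx}
Let $\mu=\psi\ol\varphi\lambda$, where $\varphi,\psi\in H^2$ are outer and, in
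$L^2(\lambda)$,
\begin{equation}\label{e.good}
\liminf_{n\to\infty}\,
\epsilon\bigl(\varphi\cdot[\{0,\dots,n\}],\ \psi\cdot[\{0,\dots,n\}]\bigr)>0 .
\end{equation}
For $f_j,g_j\in L^2\bigl((|\varphi|^2+|\psi|^2)\lambda\bigr)$ $(0\le j\le r)$,
set $F_j:=P_{H^2}(f_j\ol\varphi)$ and $G_j:=P_{H^2}(g_j\ol\psi)$. Then
$D_{n-1}(\mu)\ne0$ for all large $n$, and \eqref{e.main} holds.
\end{theorem}

\begin{proof}
In $L^2(\lambda)$, take $K:=(H^2)^\perp$ and
\[
V_n:=\ol\varphi\cdot[\{-1,\dots,-n\}],\qquad
W_n:=\ol\psi\cdot[\{-1,\dots,-n\}].
\]
These are $n$-dimensional subspaces of $K$. The antiunitary map
$x\mapsto\ol{e_1x}$ turns \eqref{e.good} into
$\liminf_n\epsilon(V_n,W_n)>0$. If $x\in K$, then Proposition~\ref{p.proj},
applied to the measure $|\varphi|^2\lambda$, gives $P(x/\ol\varphi)=0$. Thus
$x/\ol\varphi$ is a limit in $L^2(|\varphi|^2\lambda)$ of trigonometric
polynomials with negative frequencies. In other words, $\bigcup_nV_n$ is dense
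in $K$, and Lemma~\ref{l.gal} applies.

We have $(p_j,q_k)_\mu=(\ol\varphi p_j,\ol\psi q_k)_\lambda$. For large $n$,
the relation $V_n\cap W_n^\perp=0$ therefore shows that $D_{n-1}(\mu)\ne0$, and
\eqref{e.rows} gives
\[
B_n(\mu)/D_{n-1}(\mu)
=\det\bigl[\bigl(Q_n(\ol\varphi f_j),\,\ol\psi g_k\bigr)_\lambda\bigr]_{0\le j,k\le r}.
\]
The $(j,k)$ entry tends to $(F_j,\ol\psi g_k)_\lambda=(F_j,G_k)_\lambda$.
\end{proof}

\section{Higher Dimensions}\label{s.high}

Now let $\lambda$ be Lebesgue measure on $\T^d$, and put
$e_k(t):=e^{2\pi ik\cdot t}$ for $k\in\Z^d$. Fix a set $S\subset\Z^d$ that is
closed under addition and such that $S$, $-S$ and $\{0\}$ partition $\Z^d$.
Let $\HL^2$ be the closure of $[S\cup\{0\}]$ in $L^2(\lambda)$. A
\textbf{spectral factor} is a function $\varphi\in\HL^2$ such that
$\widehat\varphi(0)>0$ and $1/\varphi$ belongs to the closure of
$[S\cup\{0\}]$ in $L^2(|\varphi|^2\lambda)$.

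The last condition provides $a_m\in[S\cup\{0\}]$ with
$a_m\varphi\to\one_{\{\varphi\ne0\}}$ in $L^2(\lambda)$. The limit is a real
element of $\HL^2$, so it is constant. Hence $\varphi\ne0$ a.e., and
\begin{equation}\label{e.inv}
a_m\varphi\to\one\quad\text{in }L^2(\lambda).
\end{equation}

Let $S_n$ be finite sets that increase to $-S$. Write $\Delta_n(\mu)$ for the
determinant of $[(e_j,e_k)_\mu]_{j,k\in S_n}$. Write $B_n(\mu)$ for the
determinant of this matrix bordered as before by rows $f_0,\dots,f_r$ and
columns $g_0,\dots,g_r$.

\begin{theorem}[Lyons]\label{t.high}
Let $\mu=\psi\ol\varphi\lambda$, where $\varphi,\psi$ are spectral factors and,
in $L^2(\lambda)$,
\begin{equation}\label{e.goodd}
\liminf_{n\to\infty}\,\epsilon\bigl(\varphi\cdot[-S_n],\ \psi\cdot[-S_n]\bigr)>0 .
\end{equation}
For $f_j,g_j\in L^2\bigl((|\varphi|^2+|\psi|^2)\lambda\bigr)$ $(0\le j\le r)$,
set $F_j:=P_{\HL^2}(f_j\ol\varphi)$ and $G_j:=P_{\HL^2}(g_j\ol\psi)$. Then
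\[
\lim_{n\to\infty}\frac{B_n(\mu)}{\Delta_n(\mu)}
=\det\bigl[(F_j,G_k)_\lambda\bigr]_{0\le j,k\le r}.
\]
In particular, this holds with $\psi=\varphi$ for $\mu=w\lambda$ whenever
$\varphi$ is a spectral factor with $|\varphi|^2=w$.
\end{theorem}

\begin{proof}
Take $K:=(\HL^2)^\perp$, the closure of $[-S]$. The spaces
$V_n:=\ol\varphi\cdot[S_n]$ and $W_n:=\ol\psi\cdot[S_n]$ lie in $K$ and have
dimension $|S_n|$. Complex conjugation turns \eqref{e.goodd} into
$\liminf_n\epsilon(V_n,W_n)>0$. For $k\in-S$, the functions
$e_k\ol{a_m}\,\ol\varphi$ belong to $\bigcup_nV_n$ and tend to $e_k$ by
\eqref{e.inv}. So $\bigcup_nV_n$ is dense in $K$, and Lemma~\ref{l.gal}
applies. The last paragraph of the proof of Theorem~\ref{t.cplx}, with
$\Delta_n$ in place of $D_{n-1}$, now gives the limit. When $\psi=\varphi$,
every term in \eqref{e.goodd} with $S_n\ne\emptyset$ equals $1$, which proves
the final assertion.
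\end{proof}

\section*{References}
\begingroup
\small
\parindent=0pt
\parskip=3pt

Babu\v{s}ka, I. (1971). Error-bounds for finite element method.
\emph{Numer. Math.} \textbf{16}, 322--333.

B\"ottcher, A. and Widom, H. (2006). Szeg\"o via Jacobi.
\emph{Linear Algebra Appl.} \textbf{419}, 656--667. arXiv:math/0604009.

Bump, D. and Diaconis, P. (2002). Toeplitz minors.
\emph{J. Combin. Theory Ser. A} \textbf{97}, 252--271.

Grenander, U. and Szeg\H{o}, G. (1984).
\emph{Toeplitz Forms and Their Applications}, 2nd ed. Chelsea, New York.

Helson, H. and Lowdenslager, D. (1958). Prediction theory and Fourier series in
several variables. \emph{Acta Math.} \textbf{99}, 165--202.

Hoffman, K. (1962). \emph{Banach Spaces of Analytic Functions}.
Prentice-Hall, Englewood Cliffs.

Kolmogorov, A. N. (1941). Stationary sequences in Hilbert space.
\emph{Bull. Moskov. Gos. Univ. Mat.} \textbf{2}, no.~6, 1--40.

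Lyons, R. (2003). Szeg\H{o} limit theorems.
\emph{Geom. Funct. Anal.} \textbf{13}, 574--590. arXiv:math/0205052.

Petrov, L. (2026). A Borodin--Okounkov--Geronimo--Case identity for tilted
Toeplitz minors. arXiv:2605.24976.

Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd ed.
McGraw-Hill, New York.

Simon, B. (2005). \emph{Orthogonal Polynomials on the Unit Circle. Part 1:
Classical Theory}. Amer. Math. Soc., Providence.

Tracy, C. A. and Widom, H. (2002). On the limit of some Toeplitz-like
determinants. \emph{SIAM J. Matrix Anal. Appl.} \textbf{23}, 1194--1196.

Verblunsky, S. (1936). On positive harmonic functions (second paper).
\emph{Proc. London Math. Soc.} (2) \textbf{40}, 290--320.

\endgroup
\end{document}
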